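\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{A Short Proof that Linear and Star Variants of Leaf Powers are Recognizable in Polynomial Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Linear and Star Variants of Leaf Powers}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Graph algorithms}
\keywords{Leaf powers, NeS models, co-threshold tolerance graphs}

\nolinenumbers
\hideLIPIcs

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\maketitle

\begin{abstract}
Leaf powers are the graphs obtained from the leaves of a weighted tree by joining those at
distance at most 1. They are also the intersection graphs of balls in a tree. Bergougnoux,
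H{\o}gemo, Telle and Vatshelle [WG 2022] proved that recognition takes polynomial time if the
tree is a caterpillar in the first description, or a star in the second. We give short proofs
of both results. For stars, we replace their long exchange argument by a direct proof that the
greedy algorithm cannot get stuck, and we build the model from an explicit formula. For
caterpillars, a change of coordinates suffices.
\end{abstract}

\section{Introduction}

The study of leaf powers began with Nishimura, Ragde and Thilikos~\cite{NRT02}, who were
motivated by phylogenetics. A graph is a \emph{$k$-leaf power} if its vertices can be taken as
the leaves of a tree so that adjacency means being at distance at most $k$. The \emph{leaf
powers} are the union of these classes over all $k$. For each fixed $k$, recognition takes
polynomial time by a theorem of Lafond~\cite{Lafond23}. With $k$ unrestricted, Dupr\'e la Tour,
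Lafond and Ndiaye~\cite{DLN26} recently proved it NP-complete.

Bergougnoux, H{\o}gemo, Telle and Vatshelle~\cite{BHTV22} found two tractable cases by
restricting the shape of the tree and leaving $k$ free. In the first, the tree is an
edge-weighted caterpillar. They identified the resulting \emph{linear leaf powers} with the
co-threshold tolerance graphs~\cite{MRT88}, which can be recognized in $O(n^2)$
time~\cite{GHL17}. The second case starts from the description of leaf powers as intersection
graphs of balls in a tree~\cite{BD93,BHMW10}. Such a representation is called a \emph{NeS
model}, and their main algorithm decides in polynomial time whether a graph has one whose tree
is a star. We reprove both results (Theorems~\ref{thm:linear} and~\ref{thm:star}). We know of
no earlier proof of the second result other than the one in~\cite{BHTV22}.

Most of the work in~\cite{BHTV22} concerns stars. Their algorithm guesses the clique $X$ of
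balls through the center, and then removes the vertices of $X$ greedily, merging components of
$G-X$ that are forced onto a common ray. To justify a greedy choice, they transform a solution
into one that agrees with this choice. This exchange argument rebuilds both the assignment of
components to rays and the order on $X$, and it takes seven auxiliary claims. A further
induction turns the output into a model.

We keep their algorithm, up to presentation. In particular, the reduction to a maximal clique,
the comparison of components by their neighborhoods in $X$, and the greedy merging are all due
to~\cite{BHTV22}. Our contribution is the analysis, which needs no exchange. Given any model and
any state that the algorithm can reach, we point to a vertex that can be removed next
(Lemma~\ref{lem:extend}). The reason is that all remaining disagreement between the state and
the model is confined to one merged group of components, and this group can be avoided. We also
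write down the final model directly (Lemma~\ref{lem:build}). No statement of~\cite{BHTV22} is
used without proof.

\section{Preliminaries}

\noindent{\bf Graph.}
Graphs are finite, simple and non-empty, and $n$ is the number of vertices of $G$. We write
$N(v)$ for the set of neighbors of $v$, and we regard connected components as vertex sets. A
vertex \emph{misses} another one if they are not adjacent.

\noindent{\bf Leaf power.}
A \emph{leaf root} of $G$ is a tree $T$ with leaf set $V(G)$ and rational edge weights in
$[0,1]$, such that distinct vertices $u,v$ are adjacent iff their weighted distance $d_T(u,v)$
is at most~$1$. A \emph{caterpillar} is a tree whose internal nodes form a path, its
\emph{spine}. A \emph{linear leaf power} is a graph with a leaf root that is a caterpillar.

\noindent{\bf Interval graphs and chordal graphs.}
An \emph{interval model} represents a graph as the intersection graph of closed intervals of
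the line. For stars we need only three classical results. Intersection graphs of subtrees of a
tree are chordal~\cite{Gavril74}. In polynomial time one can test whether a graph is chordal
and, if so, list its at most $n$ maximal cliques~\cite{RTL76}. In polynomial time one can find
an interval model of a graph or decide that none exists~\cite{BL76}.

\noindent{\bf Co-TT graphs.}
Monma, Reed and Trotter~\cite{MRT88} showed that $G$ is a \emph{co-threshold tolerance} (co-TT)
graph iff there are numbers $a_v,b_v$ for $v\in V(G)$ such that, for distinct $u$ and $v$,
\begin{equation}\label{eq:cott}
  uv\in E(G)\quad\Longleftrightarrow\quad a_u\leq b_v \ \text{ and }\ a_v\leq b_u .
\end{equation}
We take this as the definition. Golovach et al.~\cite{GHL17} recognize co-TT graphs in $O(n^2)$
time.

\section{Linear leaf powers}

The characterization in~\cite{BHTV22} is stated in terms of the following class
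from~\cite{GWL14}.

\begin{definition}[Blue-red interval graph]
A graph is a \emph{blue-red interval graph} if each vertex can be given a closed interval and a
color, blue or red, so that the edges are exactly the blue pairs with intersecting intervals and
the red-blue pairs in which the red interval lies inside the blue one.
\end{definition}

We use the caterpillar of~\cite{BHTV22}, which extends a construction of Brandst\"adt and
Hundt~\cite{BH08}. Working with~\eqref{eq:cott} removes the case analysis on colors. The
equivalence of (2) and (3) below is known~\cite{GWL14,HHMR18} and is included for completeness.

\begin{theorem}\label{thm:linear}
The following are equivalent: (1)~$G$ is a linear leaf power, (2)~$G$ is a co-TT graph,
(3)~$G$ is a blue-red interval graph. Hence linear leaf powers are recognizable in $O(n^2)$ time.
\end{theorem}
\begin{proof}
Graphs with at most two vertices have all three properties, so let $n\geq 3$.

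(1)$\Leftrightarrow$(2) Suppose that each leaf $v$ of a caterpillar $T$ is attached at
coordinate $m_v$ along the spine by an edge of weight $w_v$. Put $a_v=m_v+w_v-\frac12$ and
$b_v=m_v-w_v+\frac12$. Then
\[
  d_T(u,v)=w_u+w_v+|m_u-m_v|=1+\max\{a_u-b_v,\ a_v-b_u\},
\]
so $T$ is a leaf root of $G$ iff~\eqref{eq:cott} holds. Conversely, let numbers
satisfying~\eqref{eq:cott} be given. Only their relative order matters, so we may take them to
be rationals in $[0,1]$. Then $m_v=(a_v+b_v)/2$ and $w_v=(1+a_v-b_v)/2$ lie in $[0,1]$. They
describe a caterpillar, with one spine node per vertex, that gives back $a_v$ and $b_v$.

(2)$\Leftrightarrow$(3) Let $v$ be blue with interval $[a_v,b_v]$ if $a_v\leq b_v$, and red with
interval $[b_v,a_v]$ otherwise. The condition in~\eqref{eq:cott} expresses intersection for two
blue vertices, expresses containment for a red and a blue one, and fails for two red ones.
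Every blue-red representation arises in this way once its intervals have positive length. This
can be ensured by widening all intervals by the same small amount at both ends.
\end{proof}

\section{Star NeS model}

\begin{definition}[Star NeS model]
Let $\cT$ be a union of finitely many half-lines $[0,\infty)$, called \emph{rays}, glued at their
origins into a point $c$ and equipped with the path metric. A \emph{star NeS model} of $G$
assigns to each vertex $v$ a closed ball $T_v$ of $\cT$, of radius at least $0$, so that distinct
vertices are adjacent iff their balls meet. Its \emph{central clique} is
$X=\{v : c\in T_v\}$.
\end{definition}

In~\cite{BHTV22} the rays are finite segments and the radii are rational. This gives the same
class. Indeed, two balls in a tree meet iff the distance between their centers is at most the
sum of their radii, so the lengths of the rays are irrelevant, and the models we construct will
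be rational. There are two kinds of balls.
\begin{itemize}
\item For $v\notin X$, the ball $T_v$ is an interval $[p_v,q_v]$ of one ray, where
  $0<p_v\leq q_v$. We say that $v$ \emph{lies on} this ray.
\item For $x\in X$, the ball $T_x$ covers $[0,h_x]$ on one ray $L_x$ and $[0,\ell_x]$ on every
  other ray, where $0\leq \ell_x\leq h_x$. Its center is the point $(h_x-\ell_x)/2$ of $L_x$
  and its radius is $(h_x+\ell_x)/2$.
\end{itemize}
Conversely, every set of one of these two forms is a ball.

\begin{definition}[Trace, chain]
Let $X$ be a clique of $G$. The \emph{trace} of $v\notin X$ is $S(v)=N(v)\cap X$. From now on,
\emph{component} means component of $G-X$. For components $C,D$, we write $C\preceq D$ if
$S(u)\subseteq S(v)$ for all $u\in C$ and $v\in D$. This relation is transitive. We call $C$ and
$D$ \emph{comparable} if $C\preceq D$ or $D\preceq C$. A union of components is a \emph{chain} if
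any two distinct components in it are comparable.
\end{definition}

\begin{fact}\label{fact:model}
In a star NeS model with central clique $X$, let $x\in X$ and $u,v\notin X$.
\begin{enumerate}
\item\label{f:near} If $p_v\leq \ell_x$, then $v$ is adjacent to $x$.
\item\label{f:far} If $p_v>\ell_x$ and $v$ is adjacent to $x$, then $v$ lies on $L_x$.
\item\label{f:nested} If $u$ and $v$ lie on the same ray and $p_u\leq p_v$, then
  $S(v)\subseteq S(u)$.
\item\label{f:comp} Each component lies on one ray, and distinct components on the same ray are
  comparable.
\end{enumerate}
\end{fact}
\begin{proof}
The first three items follow from the description of the balls. The balls of a component form a
connected set avoiding $c$, that is, an interval of one ray. Distinct components give disjoint
intervals, so the last item follows from the third.
\end{proof}

\begin{claim}\label{claim:maximal}
If $G$ has a star NeS model, then it has one whose central clique is a maximal clique.
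\end{claim}
\begin{claimproof}
Take a model whose central clique $X$ is as large as possible, and suppose that $S(v)=X$ for
some $v\notin X$. By Fact~\ref{fact:model}(\ref{f:nested}), we may assume that $v$ has the
smallest $p_v$ on its ray. Extend $T_v$ to $[0,q_v]$, which is again a ball. The added points
belong only to balls of vertices of $X$, and these are already neighbors of $v$. We obtain a
model with a larger central clique, a contradiction.
\end{claimproof}

We next describe how vertices are arranged along a ray, using the familiar ordering of an
interval graph by left endpoints (see~\cite{Olariu91}).

\begin{definition}[Ray order]
A linear order $<$ on a set $B\subseteq V(G)\setminus X$ is a \emph{ray order} if
\begin{description}
\item[(R1)] $u<v$ implies $S(v)\subseteq S(u)$, and
\item[(R2)] $y<u<v$ and $yv\in E(G)$ imply $yu\in E(G)$.
\end{description}
\end{definition}

For a component $C$, let $G_C$ be $G[X\cup C]$ together with a new vertex $a$ whose neighborhood
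is $X$. If $G$ has a model with central clique $X$, then $G_C$ is an interval graph: restrict
the balls of $X\cup C$ to the ray of $C$, and represent $a$ by $\{c\}$.

\begin{lemma}\label{lem:order}
If $G_C$ is an interval graph for every component $C$, then every chain has a ray order, which
can be found in polynomial time.
\end{lemma}
\begin{proof}
Take an interval model $(I_v)$ of $G_C$. As $C$ is connected and has no neighbor of $a$, all its
intervals are on one side of $I_a$, say the right. Order $C$ by left endpoints. Let $u<v$, and
let $y$ be in $X$ or precede $u$ in $C$. Then $I_y$ starts no later than $I_u$, so if it meets
$I_v$, it also meets $I_u$. This proves (R1) and (R2) for $C$. Given a chain, list its components
as $C_1\succeq C_2\succeq\cdots$ and concatenate their ray orders. This preserves (R1) by the
definition of $\preceq$, and (R2) because no edge joins two components.
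\end{proof}

It remains to distribute the components among the rays. Suppose that $X$ is listed by increasing
$\ell_x$. If a neighbor $v\notin X$ of $x$ misses a later vertex of the list, then $p_v>\ell_x$,
so $v$ lies on $L_x$. This suggests the following definition.

\begin{definition}[Blocks, valid sequence]\label{def:valid}
Let $P=(x_1,\dots,x_k)$ be a sequence of distinct vertices of $X$. We say that $x_i$ \emph{binds}
a vertex $v\notin X$ if $v$ is adjacent to $x_i$ and misses some vertex of
$X\setminus\{x_1,\dots,x_i\}$. Start from the partition of $V(G)\setminus X$ into components
and, for $i=1,\dots,k$, merge all parts that contain a vertex bound by $x_i$. The resulting parts
are the \emph{blocks} of $P$. The sequence $P$ is \emph{valid} if all its blocks are chains.
\end{definition}

\begin{lemma}\label{lem:build}
Let $X$ be a maximal clique such that $G_C$ is an interval graph for every component $C$. From a
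valid sequence $(x_1,\dots,x_t)$ containing all of $X$, we can compute a star NeS model of $G$ in
polynomial time.
\end{lemma}
\begin{proof}
Give each block its own ray (use one ray if there is no block) and a ray order from
Lemma~\ref{lem:order}. For $v\notin X$, let $\tau(v)$ be the largest $i$ such that $v$ misses
$x_i$. It exists because $X$ is maximal. If $v$ is the $j$-th vertex of its block, place it on
the ray of this block with
\[
  p_v=\tau(v)+\frac{j}{n},\qquad q_v=\max\{p_u : u=v \text{ or } u\in N(v)\setminus X\}.
\]
Then $\tau(v)<p_v<\tau(v)+1$. By (R1), $\tau$ is non-decreasing along each ray order, so $p$ is
strictly increasing. By (R2), two vertices $y<u$ of a block are adjacent iff $p_u\leq q_y$. As no
edge joins two blocks, these intervals represent $G-X$.

For $x=x_i$, set $\ell_x=i$. The vertices bound by $x$ belong to one block, and each of them has
$\tau>i$. Let $L_x$ be the ray of this block, and let $h_x$ be the largest value of $p$ among
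these vertices. If $x$ binds no vertex, take any ray and $h_x=i$.

The balls of $X$ all contain $c$, so it remains to check $x=x_i$ against a vertex $v\notin X$.
If $\tau(v)<i$, then $v$ is adjacent to $x$, and the balls meet since $p_v<i$. Suppose that
$\tau(v)\geq i$, so that $p_v>\ell_x$. If $v$ is adjacent to $x$, then $\tau(v)>i$, so $x$ binds
$v$ and the balls meet on $L_x$. Conversely, if the balls meet, then $v$ lies on $L_x$ and
$p_v\leq p_u$ for some $u$ bound by $x$. By (R1), $x\in S(u)\subseteq S(v)$.
\end{proof}

Algorithm~\ref{algo} looks for such a sequence greedily, starting from the empty sequence, which
is valid.

\begin{algorithm}[ht]
\KwIn{A graph $G$.}
\KwOut{A star NeS model of $G$, or \textsf{no}.}
\lIf{$G$ is not chordal}{\Return \textsf{no}}
\For{each maximal clique $X$ such that all the graphs $G_C$ are interval graphs}{
  $P\leftarrow$ the empty sequence\;
  \While{some $w\in X$ outside $P$ makes $(P,w)$ valid}{append any such $w$ to $P$\;}
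  \lIf{$P$ contains all of $X$}{\Return the model of Lemma~\ref{lem:build}}
}
\Return \textsf{no}\;
\caption{Recognition of graphs with a star NeS model.}
\label{algo}
\end{algorithm}

To show that the algorithm cannot get stuck, it is tempting to fix a model and append the
remaining vertex with the smallest $\ell$. This can fail. Let $X=\{x,y,z\}$, and let $G-X$ consist
of three isolated vertices with traces $\{x\}$, $\{y\}$ and $\{x,y\}$. The valid sequence
$(y,z,x)$ gives a model with $\ell_y<\ell_z<\ell_x$. The sequence $(x)$ is also valid, but it
extends only by $z$. The second case in the proof below deals with this situation.

\begin{lemma}\label{lem:extend}
Suppose that $G$ has a star NeS model with central clique $X$. If $P=(x_1,\dots,x_k)$ is valid
and $W=X\setminus\{x_1,\dots,x_k\}$ is non-empty, then $(P,w)$ is valid for some $w\in W$.
\end{lemma}
\begin{proof}
Fix such a model. Throughout, blocks are those of $P$. Call a vertex $v\notin X$ \emph{active} if
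it misses some vertex of $W$. Appending $w\in W$ to $P$ merges exactly the blocks that contain an
active neighbor of $w$. Moreover, each $x_i$ binds all its active neighbors, so
\begin{equation}\label{eq:oneblock}
  \text{the active neighbors of any one $x_i$ belong to a single block.}
\end{equation}
Call an active vertex $v$ \emph{low} if $p_v\leq \ell_{x_i}$ for some $i\leq k$. By
Fact~\ref{fact:model}(\ref{f:near}), all low vertices are adjacent to the vertex $x_i$ with the
largest $\ell_{x_i}$. By~\eqref{eq:oneblock}, they all belong to one block.

\medskip
\noindent{\bf Choosing $w$.}
We find $w\in W$ such that every active neighbor $v$ of $w$ satisfies $p_v>\ell_w$ and belongs to
a block without low vertices.

If no vertex is low, take $w\in W$ with the smallest $\ell_w$. An active vertex $v$ misses some
$w'\in W$, so $p_v>\ell_{w'}\geq \ell_w$ by Fact~\ref{fact:model}(\ref{f:near}).

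Otherwise, let $u$ be low and let $A$ be its block. Since $A$ is a chain,
Fact~\ref{fact:model}(\ref{f:nested}) and~(\ref{f:comp}) show that the traces of its vertices are
nested. Take an active vertex of $A$ with the largest trace, and a vertex $w\in W$ that it misses.
Then every active vertex of $A$ misses $w$. In particular $u$ does, so $\ell_w<p_u$. An active
neighbor $v$ of $w$ is outside $A$, so its block has no low vertex. As $u$ is low and $v$ is not,
$p_v>p_u>\ell_w$.

\medskip
\noindent{\bf Checking that $(P,w)$ is valid.}
Let $B$ and $B'$ be two distinct blocks merged by $w$. It suffices to show that $B\cup B'$ is a
chain. Take components $C\subseteq B$ and $D\subseteq B'$ containing active neighbors of $w$. By
the choice of $w$ and Fact~\ref{fact:model}(\ref{f:far}) and~(\ref{f:comp}), both lie on $L_w$
and are comparable, say $C\preceq D$. We use the following observation twice.
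\begin{quote}
($*$) If a component $E\preceq D$ is not a whole block, then some $x_i$ has an active neighbor in
$E$ and an active neighbor in $D$.
\end{quote}
Indeed, $E$ took part in a merge, so it contains a vertex $u$ bound by some $x_i$. Let $v\in D$
be active. Since $S(u)\subseteq S(v)$, the vertex $u$ is active and $v$ is adjacent to $x_i$.

As $C$ and $D$ are in different blocks, ($*$) and~\eqref{eq:oneblock} force $B=C$. It remains to
compare $C$ with each component $E\neq D$ of the chain $B'$. If $D\preceq E$, then $C\preceq E$.
Otherwise $E\preceq D$, and ($*$) gives a vertex $x_i$ with active neighbors in both $E$ and $D$.
These neighbors are in $B'$, so they are not low, and by Fact~\ref{fact:model}(\ref{f:far}) they
both lie on $L_{x_i}$. Thus $E$ lies on the same ray as $D$, and hence as $C$. By
Fact~\ref{fact:model}(\ref{f:comp}), $C$ and $E$ are comparable.
\end{proof}

\begin{theorem}\label{thm:star}
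Algorithm~\ref{algo} runs in polynomial time. It returns a star NeS model of $G$ if one exists,
and \textsf{no} otherwise.
\end{theorem}
\begin{proof}
Any model returned is correct by Lemma~\ref{lem:build}. Suppose that $G$ has a star NeS model.
Then $G$ is chordal, and by Claim~\ref{claim:maximal} some maximal clique $X$ is the central
clique of a model. All the graphs $G_C$ for this $X$ are interval graphs. Unless it has already
returned a model, the algorithm therefore tries $X$, and by Lemma~\ref{lem:extend} the while loop
continues until $P$ contains all of $X$.

There are at most $n$ maximal cliques. Each needs at most $n$ interval graph tests and $O(n^2)$
validity tests, and a validity test takes polynomial time directly from
Definition~\ref{def:valid}.
\end{proof}

\section{Conclusion}

For stars, the correctness of the greedy algorithm follows from inspecting one fixed model, which
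need not agree with the choices made so far. The construction also yields small models: all
endpoints in Lemma~\ref{lem:build} are multiples of $1/n$ and are at most $n$.

By~\cite{DLN26}, these algorithms cannot be extended to all leaf powers unless
$\mathrm{P}=\mathrm{NP}$. The authors of~\cite{BHTV22} expect recognition to remain polynomial for
leaf roots whose internal nodes induce a subdivided star. We have not addressed that question,
and it would be interesting to know whether Lemma~\ref{lem:extend} has an analogue there.

\end{document}
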